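# A short proof of Strauss and Glassey blow-up with scattering space-dependent damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the three lifespan theorems of Lai and Tu for semilinear wave equations with damping $\mu(1+|x|)^{-\beta}u_t$. For the nonlinearity $|u|^p$, one application of Hölder's inequality leads to one first-order differential inequality. It covers every power up to and including the Strauss exponent. The proof applies to all bounded, continuous, nonnegative radial damping coefficients that are integrable in $|x|$, and it improves the known bounds for small $p$.

## 1. Results and previous work

Write $r=|x|$, $k=(n-1)/2$ and $p'=p/(p-1)$. Consider

$$
u_{tt}-\Delta u+V(r)u_t=N,\qquad (u,u_t)|_{t=0}=(\varepsilon f,\varepsilon g),\qquad x\in\mathbb R^n,
$$

where $N=|u|^p$ or $N=|u_t|^p$, $p>1$ and $0<\varepsilon\le 1/2$. We assume that:

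- $V\ge0$ is continuous and bounded, and $\|V\|_1:=\int_0^\infty V(r)\,dr<\infty$;
- $f\in H^1$ and $g\in L^2$ are nonnegative and supported in $\{r\le1\}$, and $g\not\equiv0$.

As in [LT], an *energy solution* on $[0,T_*)$ is a function $u\in C([0,T_*);H^1)\cap C^1([0,T_*);L^2)$ with these data such that, for every $\Psi\in C_0^\infty([0,T_*)\times\mathbb R^n)$, the product $N\Psi$ is integrable and

$$
\varepsilon\int (g+Vf)\Psi(0,x)\,dx+\iint N\Psi=\iint\bigl(-u_t\Psi_t+\nabla u\cdot\nabla\Psi-Vu\Psi_t\bigr). \tag{1}
$$

Throughout, again as in [LT], $u$ is an energy solution supported in the cone

$$K=\{(t,x):t\ge0,\ r\le t+1\}.$$

All constants, including those implicit in $\lesssim$, depend only on $n$, $p$, $V$ and $\int g$. Put

$$\gamma=2+(n+1)p-(n-1)p^2 .$$

For $n\ge2$, the Strauss exponent $p_S(n)$ is the positive root of $\gamma=0$.

**Theorem 1.** *Let $n\ge2$ and $N=|u|^p$. Then*

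$$
T_*\le
\begin{cases}
C\varepsilon^{-2p(p-1)/\gamma}, & 1<p<p_S(n),\\
\exp\bigl(C\varepsilon^{-p(p-1)}\bigr), & p=p_S(n).
\end{cases} \tag{2}
$$

*If $n=2$, then moreover*

$$
T_*\le
\begin{cases}
C\varepsilon^{-(p-1)/(3-p)}, & 1<p<2,\\
C\varepsilon^{-1}|\log\varepsilon|^{-1/2}, & p=2.
\end{cases} \tag{3}
$$

**Theorem 2.** *Let $n\ge1$ and $N=|u_t|^p$. Put $p_G(n)=(n+1)/(n-1)$, with $p_G(1)=\infty$. Then*

$$
T_*\le
\begin{cases}
C\varepsilon^{-\left(\frac1{p-1}-\frac{n-1}2\right)^{-1}}, & 1<p<p_G(n),\\
\exp\bigl(C\varepsilon^{-(p-1)}\bigr), & p=p_G(n),\ n\ge2.
\end{cases}
$$

### Previous results

Lai and Tu [LT, Theorems 2.1–2.3] treat $V=\mu(1+r)^{-\beta}$ with $\mu>0$ and $\beta>2$. They obtain Theorem 2 and (2), except that for $p\le n/(n-1)$ they have the weaker bound in which $\gamma$ is replaced by $\gamma-2$. Theorems 1 and 2 therefore contain all three of their theorems.

Lai, Liu, Tu and Wang [LLTW] extend the results for $|u|^p$ to radial $0\le V\le\mu(1+r)^{-\beta}$ with $\beta>1$. For $p<n/(n-1)$ their bound has $\gamma-2(n-(n-1)p)$ in place of $\gamma$. They remove this loss under further hypotheses that include compact support of the damping.

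Ikeda, Tu and Wang [ITW] prove the critical bound for nonradial damping together with a short-range potential. We do not treat that generality. Adamson, Metcalfe and Wang [AMW] prove small-data global existence for the model damping when $n=3$, $\beta>1$ and $p>p_S(3)$.

For $V=0$ the bounds (3) are known and sharp, by work of Lindblad, of Takamura, and of Imai, Kato, Takamura and Wakasa; see [KTW].

### What is new

The main contribution is the proof. At the critical power, [LT], [LLTW] and [ITW] all follow the scheme of Ikeda, Sobajima and Wakasa [ISW]. As carried out in [LT], it requires:

1. two-sided estimates, uniform in $\lambda$, for solutions of $\Delta\phi_\lambda=(\lambda^2+\lambda V)\phi_\lambda$;
2. a second family of test functions $b_q=\int_0^1e^{-\lambda t}\phi_\lambda\lambda^{q-1}d\lambda$, and its asymptotics in two ranges of $q$;
3. a separate lower bound for $\iint|u|^p$;
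4. a blow-up lemma for a pair of differential inequalities, one with a logarithmic weight.

Subcritical powers need separate arguments, divided at $p=n/(n-1)$.

Here item 1 is reduced to an upper bound given by Gronwall's inequality. Items 2–4 and the division into cases disappear. Two observations make this possible.

- **Integrate over the frequency after taking the $p$-th power.** Doing so, instead of superposing test functions, gives $Y'\gtrsim T^{\gamma/2-1}Y^p$ directly, for every $p$.
- **Cut off in $t-h(x)$, where $\Delta h=V$.** This function solves the adjoint equation, so the damping produces no separate error term. That term caused the loss for $p<n/(n-1)$.

To my knowledge, the following consequences are also new: (2) for $p<n/(n-1)$ and (3), already for $V=\mu(1+r)^{-\beta}$; and the critical Strauss bound for $V$ that is integrable but has no power decay rate. The argument also covers $n=p=2$ for nonnegative data, a case that [KTW] notes is not reached by the method of [ISW]. We do not prove lower bounds for the lifespan.

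Several ingredients are borrowed. Exponential test functions go back to Yordanov and Zhang [YZ], and their damped version is in [LT]. The cutoff method is due to Mitidieri and Pokhozhaev [MP] and Zhang [Z]. Differential inequalities in the cutoff parameter appear in [ISW]. Steps 2 and 3 in Section 3 adapt the classical proof of Hardy's $L^p$ inequality for the Laplace transform (cf. [HLP, Chapter IX]). The form of the test function in Section 4 is from [LT]. No result of these works is used in the proofs.

## 2. Preliminaries

### The basic inequality

Let $P=\partial_t^2-\Delta-V\partial_t$. Integrating by parts in (1) gives

$$
\varepsilon\int\bigl((g+Vf)\Psi-f\Psi_t\bigr)(0,x)\,dx+\iint N\Psi=\iint u\,P\Psi .
$$

Since $u$ is supported in $K$, truncation and mollification extend this identity to every $\Psi\in C^2(\mathbb R^{1+n})$ that vanishes on $K\cap\{t\ge T_1\}$ for some $T_1<T_*$. If also $\Psi\ge1$ and $\Psi_t\le0$ at $t=0$, then

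$$
\varepsilon\int g+\iint N\Psi\le\iint u\,P\Psi . \tag{4}
$$

### A cutoff

Fix a smooth nonincreasing function $\eta$, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$, such that

$$
(|\eta'|+|\eta''|)^p\lesssim\min(\eta,|\eta'|). \tag{5}
$$

To construct it, choose an integer $m$ with $(m-1)p\ge m+1$ and a smooth $\chi\ge0$ supported in $[\frac12,1]$ with $\int\chi^m=1$. Set $\eta(s)=\int_s^\infty\chi^m$. The left side of (5) is $\lesssim\chi^{m+1}\lesssim|\eta'|$, and $\chi^{m+1}(s)=-(m+1)\int_s^\infty\chi^m\chi'\lesssim\eta(s)$.

### Positive solutions of the adjoint equation

For a continuous function $a$ on $[0,\infty)$, put

$$
Ja(r)=\int_0^r\!\int_0^s (z/s)^{n-1}a(z)\,dz\,ds .
$$

Then $v=Ja$ satisfies $v''+\frac{2k}{r}v'=a$, and both $v'/r$ and $v''$ tend to $a(0)/n$ as $r\to0$. So $v(|x|)$ is a $C^2$ solution of $\Delta v=a$ on $\mathbb R^n$.

Write $\sigma=t+1-r$, so that $\sigma\ge0$ in $K$.

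**Lemma.** *For each $R\ge1$ there is a $C^2$ function $\phi_R(x)\ge1$ such that $\Phi_R=e^{-t/R}\phi_R$ solves $P\Phi_R=0$ and, uniformly in $R$,*

$$
\Phi_R+R|\nabla\Phi_R|\lesssim(1+t/R)^{-k}e^{-\sigma/(2R)}\quad\text{in }K. \tag{6}
$$

*Proof.* Let $W(\rho)=RV(R\rho)$, so that $\|W\|_1=\|V\|_1$. Solve the linear Volterra equation $\phi=1+J((1+W)\phi)$ by Picard iteration. All terms of the resulting series are nonnegative, so

$$
\phi''+\frac{2k}\rho\phi'=(1+W)\phi,\qquad \phi\ge\phi(0)=1,\qquad\phi'\ge\phi'(0)=0 .
$$

With $\phi_R(x)=\phi(r/R)$ we have $P\Phi_R=0$.

Put $y=(1+\rho)^k\phi$ and $Q=W+k^2(1+\rho)^{-2}$. Then $y'\ge(1+\rho)^k\phi'\ge0$ and

$$
y''=(1+\rho)^k\Bigl(\phi''+\frac{2k}{1+\rho}\phi'+\frac{k(k-1)}{(1+\rho)^2}\phi\Bigr)\le(1+Q)y .
$$

Hence $(y+y')'\le(1+Q)(y+y')$, and Gronwall's inequality gives

$$
(1+\rho)^k(\phi+\phi')\le y+y'\le(1+k)\,e^{\rho+\|V\|_1+k^2}.
$$

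The left side of (6) is therefore $\lesssim(1+r/R)^{-k}e^{-\sigma/R}$. To finish, use $1+t/R\le(1+r/R)(1+\sigma/R)$ and $(1+\sigma/R)^k\lesssim e^{\sigma/(2R)}$. ∎

## 3. Proof of Theorem 1

Let $h=JV$ and $\tau=t-h(r)$. Then $P\tau=\Delta h-V=0$. The derivative

$$h'(r)=\int_0^r(z/r)^{n-1}V(z)\,dz$$

lies in $[0,\|V\|_1]$. Since $n\ge2$, it tends to $0$ as $r\to\infty$, by dominated convergence. Thus $0\le h\le r/2+C_0$ for some $C_0\ge0$, and so $\tau\le t\le2\tau+1+2C_0$ in $K$. With $A=3+2C_0$, it follows that

$$
\tau\le T\ \Longrightarrow\ t\le AT\qquad\text{in }K,\text{ for every }T\ge1. \tag{7}
$$

Put $L=T_*/A$. We may assume $L>4$, since otherwise there is nothing to prove. For $1\le T<L$ define

$$
F(T)=\iint|u|^p\,\eta(\tau/T),\qquad Y(T)=\int_1^T\bigl(\varepsilon+F(R)\bigr)^pR^{-kp}\,dR .
$$

By (7), $F$ is finite and continuous, so $Y$ is $C^1$.

**Step 1: test the equation.** Let $1\le R\le T<L$ and

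$$\Psi=\eta(\tau/T)\,\Phi_R .$$

This function equals $\Phi_R$ near $t=0$ and vanishes in $K$ for $t>AT$, so (4) applies.

We have $\eta(\tau/T)\ge\eta(\tau/R)$. Also, by (7), $\Phi_R\ge e^{-A}$ at every point of $K$ where $\eta(\tau/R)\ne0$. Hence $\Psi\gtrsim\eta(\tau/R)$ in $K$.

Since $P\Phi_R=0$ and $P\tau=0$, the product rule gives

$$
P\Psi=\frac{\eta''(\tau/T)}{T^2}\bigl(1-|\nabla h|^2\bigr)\Phi_R+\frac{2\eta'(\tau/T)}{T}\Bigl(\nabla h\cdot\nabla\Phi_R-\frac{\Phi_R}R\Bigr).
$$

This vanishes unless $\tau\ge T/2$, in which case $t\ge T/2$. So (5), (6) and $R\le T$ yield

$$
|P\Psi|\lesssim\frac1{RT}\Bigl(\frac RT\Bigr)^k\eta(\tau/T)^{1/p}e^{-\sigma/(2R)}\quad\text{in }K.
$$

By (4),

$$
\varepsilon+F(R)\lesssim R^{k-1}T^{-k-1}\iint|u|\,\eta(\tau/T)^{1/p}e^{-\sigma/(2R)} . \tag{8}
$$

**Step 2: apply Hölder's inequality.** The function $w(z)=z^{-1/p}e^{-z/2}$ is integrable on $(0,\infty)$, and

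$$e^{-z/2}=\bigl(zw(z)\bigr)^{1/p}\,w(z)^{1/p'}.$$

Use this factorization in (8), with $z=\sigma/R$. The integrand in (8) is supported in $K\cap\{t\le AT\}$, and in polar coordinates

$$
\iint_{K\cap\{t\le AT\}}w(\sigma/R)\lesssim T\cdot T^{n-1}\int_0^\infty w(\sigma/R)\,d\sigma\lesssim T^nR .
$$

Since $(R^{k-1}T^{-k-1})^p(T^nR)^{p-1}=R^{kp-1}T^{kp-n}$, Hölder's inequality gives

$$
\bigl(\varepsilon+F(R)\bigr)^pR^{-kp}\lesssim T^{kp-n}\iint|u|^p\,\eta(\tau/T)\,\frac{\sigma}{R^2}\,w\Bigl(\frac\sigma R\Bigr). \tag{9}
$$

**Step 3: integrate in $R$.** For every $\sigma>0$,

$$\int_0^\infty\frac{\sigma}{R^2}\,w\Bigl(\frac\sigma R\Bigr)dR=\int_0^\infty w(z)\,dz<\infty .$$

Integrating (9) over $1\le R\le T$ and using Tonelli's theorem, we get $Y(T)\lesssim T^{kp-n}F(T)$. Since $Y'(T)\ge T^{-kp}F(T)^p$ and $p(n-kp)-kp=\gamma/2-1$, we conclude that

$$
Y'(T)\gtrsim T^{\gamma/2-1}\,Y(T)^p,\qquad 1<T<L. \tag{10}
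$$

**Step 4: read off the lifespan.** Let $1<S<L$. Dividing (10) by $Y^p$ and integrating over $(S,L)$ gives $\int_S^LT^{\gamma/2-1}dT\lesssim Y(S)^{1-p}$. By definition, $Y(S)\ge\varepsilon^p\int_1^SR^{-kp}dR$. Therefore

$$
\Bigl(\int_1^SR^{-kp}\,dR\Bigr)^{p-1}\int_S^LT^{\gamma/2-1}\,dT\lesssim\varepsilon^{-p(p-1)} . \tag{11}
$$

Take $S=2$. If $p<p_S(n)$, then $\gamma>0$ and $L^{\gamma/2}\lesssim\varepsilon^{-p(p-1)}$. If $p=p_S(n)$, then $\gamma=0$ and $\log L\lesssim\varepsilon^{-p(p-1)}$. In both cases $L$ is finite and (2) holds.

For $n=2$ and $p\le2$, take $S=L/2$ instead. Then (11) gives $L^{p(3-p)}\lesssim\varepsilon^{-p(p-1)}$ if $p<2$, and $L^2\log L\lesssim\varepsilon^{-2}$ if $p=2$. In the latter case either $L\le\varepsilon^{-1/2}$ or $\log L\ge\frac12|\log\varepsilon|$. This proves (3). ∎

## 4. Proof of Theorem 2

We may assume $T_*>2$. For $1\le T<T_*$ put

$$
\Theta=\eta(t/T)\,\Phi_1,\qquad G(T)=\iint|u_t|^p\,\Theta .
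$$

Since $t\ge T/2$ on the support of $\eta'(t/T)$, differentiation under the integral gives

$$
\iint|u_t|^p\,|\eta'(t/T)|\,\Phi_1\le2T\,G'(T). \tag{12}
$$

Apply (4) to $\Psi=-\partial_t\Theta=\Theta-T^{-1}\eta'(t/T)\Phi_1$. This function equals $\Phi_1$ near $t=0$, vanishes for $t\ge T$, and satisfies $\Psi\ge\Theta$. Moreover $P\Psi=-\partial_tP\Theta$, where

$$
P\Theta=\Bigl(\frac{\eta''(t/T)}{T^2}-(2+V)\frac{\eta'(t/T)}{T}\Bigr)\Phi_1
$$

is supported in $\{T/2\le t\le T\}$. Integrating by parts in $t$, and using (5) and the boundedness of $V$, we obtain

$$
\varepsilon+G(T)\lesssim\iint u_t\,P\Theta\lesssim T^{-1}\iint|u_t|\,|\eta'(t/T)|^{1/p}\,\Phi_1 .
$$

By (6), $\iint_{K\cap\{t\le T\}}\Phi_1\lesssim\int_0^T(1+t)^{n-1-k}dt\lesssim T^{k+1}$. Hölder's inequality for the measure $\Phi_1\,dx\,dt$, together with (12), now gives

$$
\bigl(\varepsilon+G(T)\bigr)^p\lesssim T^{-p}\cdot T\,G'(T)\cdot T^{(k+1)(p-1)}=T^{k(p-1)}G'(T).
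$$

Separating variables,

$$
\int_1^{T_*}T^{-k(p-1)}\,dT\lesssim\varepsilon^{-(p-1)} .
$$

Finally, $k(p-1)<1$ when $p<p_G(n)$, and $k(p-1)=1$ when $p=p_G(n)$. Evaluating the integral proves the theorem. ∎
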